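# Semidefinite programming achieves the exact recovery threshold in the general stochastic block model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semidefinite programs (SDPs) are known to reach the exact recovery threshold in planted partition models, which have two edge probabilities. Whether they do so in general block models was open, even for two equal communities. We show that a natural relaxation of maximum likelihood reaches the threshold, critical case included, for any fixed number of communities, any proportions and any positive connectivity matrix. Below the threshold it attains the optimal error exponent. For a generic connectivity matrix it remains tight there, although the maximum likelihood labeling is no longer the planted one. We also certify optimality in nearly linear time whenever exact recovery is possible.

## 1. The problem and previous work

Fix $k\ge2$, a positive probability vector $\pi$, and a symmetric $k\times k$ matrix $Q$ with positive entries and pairwise distinct rows. Let $\sigma:[n]\to[k]$ be a labeling with classes $V_1,\dots,V_k$. In the *stochastic block model* (SBM), $|V_c|=\pi_cn+O(n^{2/3})$, and each pair $ij$ is an edge independently with probability $\rho Q_{\sigma_i\sigma_j}$, where $\rho=(\log n)/n$. By conditioning, this covers i.i.d. labels. We write $A$ for the adjacency matrix, and "whp" for "with probability $1-o(1)$".

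Abbe and Sandon [2] proved that, with i.i.d. labels, the partition can be recovered exactly whp if and only if $D\ge1$, where
$$D=\min_{c\ne e}\ \sup_{0<t<1}\ \sum_d\pi_d\left[(1-t)Q_{cd}+tQ_{ed}-Q_{cd}^{1-t}Q_{ed}^t\right].$$
Their algorithm runs in time $n^{1+o(1)}$. Unlike a tight convex relaxation, it does not certify that its output maximizes the likelihood.

The best previous results on relaxations and certificates are as follows.

- **Sharp thresholds.** SDPs succeed for $D>1$ with two symmetric communities [6, 11], as conjectured in [1], and for a planted dense subgraph [11]. This was extended to more communities and unequal sizes by Hajek, Wu and Xu [12], Agarwal et al. [3], and Perry and Wein [16]. Guo, Fang and Lu [10] found the SDP threshold for logarithmically many equal communities. All these models have only two edge probabilities.
- **General $Q$.** Amini and Levina [4] treat balanced, weakly assortative models, without sharp constants. Perry and Wein [16] show that algorithms robust to monotone adversaries, which include their SDPs, cannot reach the threshold in general. Gaudio and Prongpaophan [9] show that the standard SDP can fail above the threshold for two equal communities with $Q_{11}\ne Q_{22}$. They pose the open question *"Do SDPs achieve exact recovery in general SBMs?"* and suggest that SDPs may not reach the threshold.
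- **Below the threshold.** The optimal misclassification rate has exponent $D$ (Yun and Proutière [19]). Fei and Chen [8] showed that an SDP attains it for two symmetric communities. For the symmetric planted bisection model, Coja-Oghlan [7] computes and certifies a minimum bisection even when it differs from the planted one.

We answer the question of [9] affirmatively.

## 2. The relaxation and the results

The definitions in this section apply to any graph and any $\rho>0$ with $\rho\max Q_{ab}\le1/2$. Put
$$\lambda=n\rho,\qquad \Theta_{ab}=\log\frac{Q_{ab}}{1-\rho Q_{ab}},\qquad \Psi_{ab}=-\log(1-\rho Q_{ab}).$$
Up to an additive term independent of $\tau$, the log-likelihood of a labeling $\tau$ is
$$L(\tau)=\sum_{i<j}(A_{ij}\Theta_{\tau_i\tau_j}-\Psi_{\tau_i\tau_j}).$$

The relaxation has vector variables $w$ and $v_{ia}$ ($i\in[n]$, $a\in[k]$), subject to the standard constraints for constraint satisfaction problems [17]:
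$$\|w\|=1,\qquad \sum_av_{ia}=w,\qquad \langle v_{ia},v_{ib}\rangle=0\ \ (a\ne b),\qquad \langle v_{ia},v_{jb}\rangle\ge0.\tag{1}$$
Thus $X_{ij}(a,b)=\langle v_{ia},v_{jb}\rangle$ is a probability distribution on $[k]^2$. Its first marginal is $x_i(a)=\langle v_{ia},w\rangle=\|v_{ia}\|^2$. Define
$$Z_{ij}=\sum_aX_{ij}(a,a),\qquad Y^q_{ij}=\sum_{(a,b):\,Q_{ab}=q}X_{ij}(a,b).$$
For distinct $i,i',j$ and every entry $q$ of $Q$, we add the triangle inequality
$$Z_{ii'}+Y^q_{ij}-Y^q_{i'j}\le1.\tag{2}$$
It says that two vertices with the same label have the same connection probability to a third. **The SDP** is
$$\text{maximize}\quad L(v)=\sum_{i<j}\sum_{a,b}X_{ij}(a,b)\,(A_{ij}\Theta_{ab}-\Psi_{ab})\quad\text{subject to (1) and (2).}$$
Its Gram matrix has order $nk+1$. It uses $Q$, but needs neither $\pi$ nor an initial estimate of $\sigma$.

A labeling $\tau$ gives the feasible point $v_{ia}=\mathbf 1[\tau_i=a]w$, of value $L(\tau)$. We call the SDP **exact at $\sigma$** if $\sigma$ is optimal and every optimum has $Z_{ij}=Z^\sigma_{ij}:=\mathbf 1[\sigma_i=\sigma_j]$.

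**Theorem 1 (sharp threshold).** In the SBM with $D\ge1$, the SDP is exact at $\sigma$ whp. For every value of $D$, whp every optimum satisfies
$$\frac1{n^2}\sum_{i,j}|Z_{ij}-Z^\sigma_{ij}|\le n^{-D}\log n.$$

Exactness for $D>1$ already follows from a deterministic criterion that holds at all densities. Given $\sigma$, let $W_{ij}=A_{ij}-\rho Q_{\sigma_i\sigma_j}$ for $i\ne j$, and $W_{ii}=0$. For $e\ne\sigma_i$, the *margin* $m_{ie}$ is the decrease in $L$ when vertex $i$ alone is relabeled $e$:
$$m_{ie}=\sum_{j\ne i}\left[A_{ij}(\Theta_{\sigma_i\sigma_j}-\Theta_{e\sigma_j})-(\Psi_{\sigma_i\sigma_j}-\Psi_{e\sigma_j})\right].$$

**Theorem 2 (deterministic criterion).** For every $\alpha>0$ there is $C_0=C_0(Q,\alpha)$ with the following property. Take any graph and any labeling $\sigma$ whose classes have size at least $\alpha n\ge3$. If
$$\min\Big\{\lambda,\ \min_{i,\,e\ne\sigma_i}m_{ie}\Big\}\ge C_0(\|W\|+1),$$
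where $\|W\|$ is the operator norm, then the SDP is exact at $\sigma$.

**Theorem 3 (tightness without recovery).** Draw $Q$ from any fixed absolutely continuous distribution on the symmetric matrices with positive entries, and then draw the graph from the SBM. Whp the SDP value equals $\max_\tau L(\tau)$, and a maximum likelihood labeling can be read off greedily from any SDP optimum. No condition on $D$ is needed.

**Theorem 4 (fast certification).** Let $\rho=(\log n)/n$, with $n$ large. There is a randomized test that takes a graph with edge set $E$, a labeling $\tau$ and $\nu\in(0,1)$, and uses $O((n+|E|)\log(n/\nu))$ arithmetic operations. On every input for which the SDP is not exact at $\tau$, it accepts with probability at most $\nu$. In the SBM with $D\ge1$, it accepts $\tau=\sigma$ whp.

If no diagonal entry of $Q$ equals an off-diagonal entry, all these results hold without the constraints (2). In particular, Theorem 3 holds without them.

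**Method.** We adapt the approach of Iguchi, Mixon, Peterson and Villar [13] to $k$-means, which builds on Bandeira's probably certifiably correct algorithms [5]. They separate the cluster-constant subspace from its complement and absorb first-order terms into nonnegative rank-one multipliers. What remains is one spectral condition, which they test by power iteration. Similar multipliers appear in [16].

For general $Q$, the likelihood is not a linear function of the cluster matrix $Z$. Moreover, symmetries of $Q$ can make the lifted optimum non-unique. We therefore expand each feasible point around *its own* community averages. The main new ingredient, Lemma 5, shows that these averages behave like a permutation of the labels, up to an error linear in the expected loss.

## 3. A rigidity lemma

In Sections 3–5, $C$ and the constants in $O(\cdot)$ depend only on $Q$ and $\alpha$.

Write $v_i=(v_{i1},\dots,v_{ik})$, a unit vector. A $k\times k$ matrix $F$ acts on such tuples by $(Fv_i)_a=\sum_bF_{ab}v_{ib}$. Hence
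$$\langle v_i,Fv_j\rangle=\sum_{a,b}F_{ab}X_{ij}(a,b),\qquad Z_{ij}=\langle v_i,v_j\rangle.$$
Call $F$ *adapted* if $F_{ab}$ is a function of $Q_{ab}$. The matrices $\Theta$ and $\Psi/\rho$ are adapted and have entries $O(1)$.

Fix a labeling $\sigma$, a feasible point $v$, and a set $K\subseteq[n]$ such that each $K_c=K\cap V_c$ has size at least $\alpha n\ge3$. Define
$$\eta_{ij}=\sum_{(a,b):\,Q_{ab}\ne Q_{\sigma_i\sigma_j}}X_{ij}(a,b),\qquad \eta=\frac1{n^2}\sum_{i<j\in K}\eta_{ij},\qquad \bar v_c=\frac1{|K_c|}\sum_{i\in K_c}v_i.$$
For every vertex $i$, whether or not it lies in $K$, put
$$u_i=v_i-\bar v_{\sigma_i},\qquad z_{ie}=\langle v_i,\bar v_e\rangle\in[0,1],\qquad z_i=\sum_{e\ne\sigma_i}z_{ie},\qquad \varepsilon_i=\eta+\sqrt{\eta z_i}.$$
For symmetric $F$, $i\in V_c$ and $j\in V_d$, we have the identity
$$\langle v_i,Fv_j\rangle=\langle v_i,F\bar v_d\rangle+\langle v_j,F\bar v_c\rangle-\langle\bar v_c,F\bar v_d\rangle+\langle u_i,Fu_j\rangle.\tag{3}$$

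**Lemma 5.** Let $F$ be adapted with entries in $[-1,1]$. For all labels $c,d$ and all $i\in V_c$, $j\in V_d$, allowing $i=j$:

- (a) $\sum_{l\in K}z_l\le Cn\eta$ and $\|u_i\|^2\le C(z_i+\eta)$.
- (b) $\langle\bar v_c,F\bar v_d\rangle=F_{cd}+O(\eta)$.
- (c) $F_{cd}-\langle v_i,F\bar v_d\rangle=\sum_{e\ne c}z_{ie}(F_{cd}-F_{ed})+O(\varepsilon_i)$.
- (d) $|\langle v_i,Fv_j\rangle-F_{cd}|+|Z_{ij}-Z^\sigma_{ij}|\le C(z_i+z_j+\eta)$.

*Proof.* **Step 1: the averages are nearly orthonormal.** Let $c\ne e$, and choose $d$ with $Q_{cd}\ne Q_{ed}$. For $i\in K_c$, $i'\in K_e$ and $j\in K_d\setminus\{i,i'\}$, constraint (2) with $q=Q_{cd}$ gives $Z_{ii'}\le\eta_{ij}+\eta_{i'j}$. Averaging over these triples,
$$0\le\langle\bar v_c,\bar v_e\rangle\le C\eta\qquad(c\ne e).\tag{4}$$
This is our only use of (2). If no diagonal entry of $Q$ equals an off-diagonal one, then $Z_{ii'}\le\eta_{ii'}$ by definition, and (4) holds without (2). The first claim of (a) follows from (4).

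Let $\mathbf w=(w,\dots,w)$ and $r=\mathbf w-\sum_e\bar v_e$. Since $\|\mathbf w\|^2=k$ and $\langle v_i,\mathbf w\rangle=1$,
$$\|r\|^2+\sum_e(1-\|\bar v_e\|^2)=\sum_{c\ne e}\langle\bar v_c,\bar v_e\rangle\le C\eta.\tag{5}$$
Every term on the left is nonnegative, because $1-\|\bar v_e\|^2$ is the average of $\|u_i\|^2$ over $K_e$.

**Step 2: proof of (b).** Since $F$ is adapted, $|\langle v_i,Fv_j\rangle-F_{\sigma_i\sigma_j}|\le2\eta_{ij}$. For $c\ne d$, average this over $K_c\times K_d$. For $c=d$, the average of $\langle v_i,Fv_j\rangle$ over distinct $i,j\in K_c$ equals
$$\langle\bar v_c,F\bar v_c\rangle-\frac{1}{|K_c|(|K_c|-1)}\sum_{i\in K_c}\langle u_i,Fu_i\rangle,$$
and the last term is $O(\eta)$ by (5).

**Step 3: $F$ nearly preserves the span of the averages.** We claim that
$$\Big\|F\bar v_d-\sum_eF_{ed}\bar v_e\Big\|^2\le C\eta.\tag{6}$$
(Exact relations of this kind occur for semidefinite relaxations of graph isomorphism [15].)

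Let $s_b=\sum_d\bar v_{db}$. By convexity, $\|\bar v_{db}\|^2\le\langle\bar v_{db},w\rangle$. For $d\ne d'$, nonnegativity and (4) give $\langle\bar v_{db},\bar v_{d'b}\rangle\le C\eta$. Hence $\|s_b\|^2\le\langle s_b,w\rangle+C\eta$, and
$$0\le\|s_b-w\|^2\le1-\langle s_b,w\rangle+C\eta.$$
The orthogonality in (1) gives $\|Fv_j\|^2=\sum_{a,b}F_{ab}^2\langle v_{jb},w\rangle$. By convexity again,
$$\sum_d\|F\bar v_d\|^2\le\sum_{a,b}F_{ab}^2\langle s_b,w\rangle\le\sum_{a,b}F_{ab}^2+C\eta.$$
By (b), (4) and (5), the left side of (6) equals $\|F\bar v_d\|^2-\sum_eF_{ed}^2+O(\eta)$. Its sum over $d$ is therefore at most $C\eta$, which proves (6).

**Step 4: individual vertices.** Let $i\in V_c$. For $e\ne c$, (4) gives $\langle u_i,\bar v_e\rangle=z_{ie}+O(\eta)$. Since $\langle u_i,\mathbf w\rangle=0$, we also have $\sum_e\langle u_i,\bar v_e\rangle=-\langle u_i,r\rangle$. So, by (5),
$$\langle u_i,\bar v_c\rangle=-z_i+O(\eta+\sqrt\eta\,\|u_i\|).$$
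It follows that
$$\|u_i\|^2=1-\|\bar v_c\|^2-2\langle u_i,\bar v_c\rangle\le2z_i+C\eta+C\sqrt\eta\,\|u_i\|.$$
This completes (a) and shows that $\sqrt\eta\,\|u_i\|=O(\varepsilon_i)$. By (b) and (6),
$$\langle v_i,F\bar v_d\rangle=F_{cd}+\sum_eF_{ed}\langle u_i,\bar v_e\rangle+O(\varepsilon_i).$$
Substituting the estimates for $\langle u_i,\bar v_e\rangle$ gives (c).

The first bound in (d) follows from (3) and (a)–(c), since $\varepsilon_i\le2(z_i+\eta)$. For the second, use $1-Z_{ij}=\frac12\|u_i-u_j\|^2$ when $c=d$. When $c\ne d$, use (3) with the identity matrix, together with (4). ∎

We now apply the lemma to the likelihood. Write $L(\sigma)-L(v)=\sum_{i<j}\ell_{ij}$, where for $i\in V_c$ and $j\in V_d$,
$$\ell_{ij}=A_{ij}(\Theta_{cd}-\langle v_i,\Theta v_j\rangle)-(\Psi_{cd}-\langle v_i,\Psi v_j\rangle).$$
Let $\bar\ell_{ij}$ be the same expression with $\rho Q_{cd}$ in place of $A_{ij}$. There is $\kappa=\kappa(Q)>0$ such that
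$$\rho Q_{cd}(\Theta_{cd}-\Theta_{ab})-(\Psi_{cd}-\Psi_{ab})\ge\kappa\rho\,\mathbf 1[Q_{ab}\ne Q_{cd}].\tag{7}$$
Indeed, the left side is the divergence $\mathrm{KL}(\mathrm{Ber}(\rho Q_{cd})\,\|\,\mathrm{Ber}(\rho Q_{ab}))$, which is at least $\rho(\sqrt{Q_{cd}}-\sqrt{Q_{ab}})^2$. Thus $\bar\ell_{ij}\ge\kappa\rho\eta_{ij}\ge0$, and
$$\mathcal P:=\sum_{i<j\in K}\bar\ell_{ij}\ge\kappa\lambda n\eta.\tag{8}$$

**Lemma 6.** Put $\Delta_{id}=\sum_{j\in K_d}W_{ij}$ and $\phi_{ie}=\sum_d\Delta_{id}(\Theta_{\sigma_id}-\Theta_{ed})$. Then
$$\sum_{i<j\in K}\ell_{ij}=\mathcal P+\sum_{i\in K}\sum_{e\ne\sigma_i}\phi_{ie}z_{ie}+O(\|W\|n\eta).$$

*Proof.* By (3) and symmetry, $\sum_{i<j\in K}(\ell_{ij}-\bar\ell_{ij})$ equals
$$\sum_{i\in K}\sum_d\Delta_{id}\Big[\Theta_{\sigma_id}-\langle v_i,\Theta\bar v_d\rangle-\tfrac12\big(\Theta_{\sigma_id}-\langle\bar v_{\sigma_i},\Theta\bar v_d\rangle\big)\Big]-\frac12\sum_{i,j\in K}W_{ij}\langle u_i,\Theta u_j\rangle.$$
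The last sum has absolute value at most $\|W\|\|\Theta\|\sum_{i\in K}\|u_i\|^2\le C\|W\|n\eta$. By Lemma 5(b,c), the bracket equals
$$\sum_{e\ne\sigma_i}z_{ie}(\Theta_{\sigma_id}-\Theta_{ed})+O(\varepsilon_i).$$
Finally,
$$\sum_i\Delta_{id}^2\le n\|W\|^2,\qquad \sum_{i\in K}\varepsilon_i^2\le Cn\eta^2,\tag{9}$$
so Cauchy–Schwarz bounds the remaining error. ∎

## 4. Rank-one multipliers: proof of Theorem 2

Take $K=[n]$ and put $\xi=(\|W\|+1)/\lambda$. Write $m_{ie}=\bar m_{ie}+\phi_{ie}$, where $\bar m_{ie}$ is the margin with $\rho Q_{\sigma_i\sigma_j}$ in place of $A_{ij}$. The rows of $Q$ are distinct, so (7) gives $\lambda/C\le\bar m_{ie}\le C\lambda$. Define
$$\mu=\min\Big\{\frac12,\ \min_{i,\,e\ne\sigma_i}\frac{m_{ie}}{\bar m_{ie}}\Big\},\qquad t_i=\max_{e\ne\sigma_i}\frac{(-\phi_{ie})_+}{(1-\mu)\bar m_{ie}}.$$
Then $0\le t_i\le1$, and the hypothesis gives $\mu\ge C_0\xi/C$. By (9), $\|t\|_2\le C\xi\sqrt n$, and hence $\|t\|_1\le C\xi n$.

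For $i\in V_c$, apply Lemma 5(c), after scaling, to the adapted matrix $\rho Q_{cd}\Theta-\Psi$. Multiply by $|V_d|$, sum over $d$, and remove the term $j=i$ using Lemma 5(d). This gives
$$\sum_{j\ne i}\bar\ell_{ij}=\sum_{e\ne\sigma_i}\bar m_{ie}z_{ie}+O(\lambda\varepsilon_i+\rho z_i).$$
By (9) and Lemma 5(a), $\sum_it_i(\lambda\varepsilon_i+\rho z_i)\le C\xi\lambda n\eta$. Since $z_{ie}\ge0$ and $\phi_{ie}\ge-(1-\mu)t_i\bar m_{ie}$, Lemma 6 yields
$$\begin{aligned}L(\sigma)-L(v)&\ge\mathcal P-(1-\mu)\sum_{i<j}(t_i+t_j)\bar\ell_{ij}-C\xi\lambda n\eta\\&=\mu\mathcal P+(1-\mu)\sum_{i<j}\big[(1-t_i)(1-t_j)-t_it_j\big]\bar\ell_{ij}-C\xi\lambda n\eta.\end{aligned}$$
The rank-one terms $(1-t_i)(1-t_j)\bar\ell_{ij}$ are nonnegative. By Lemma 5(a,d),
$$\sum_{i<j}t_it_j\bar\ell_{ij}\le C\rho\|t\|_1\sum_i(z_i+\eta)\le C\xi\lambda n\eta.$$
With (8), we obtain
$$L(\sigma)-L(v)\ge(\kappa\mu-C\xi)\lambda n\eta.$$
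For large $C_0$ the coefficient is positive. Hence $\sigma$ is optimal and every optimum has $\eta=0$. Lemma 5(a,d) then gives $Z=Z^\sigma$. ∎

## 5. Constant margins suffice

Theorem 2 asks for margins of order $\sqrt{\log n}$ in the SBM, which is too much when $D=1$. We reduce the requirement to a constant by treating atypical vertices separately, as in the core arguments of [7].

Let $\delta=\delta(Q,\alpha)>0$ be a small constant, fixed in the proof below. Define
$$S=\Big\{i:\ \max_d\Big|\sum_{j\in V_d}W_{ij}\Big|>\delta\lambda\Big\},\qquad K=[n]\setminus S.$$
For $\beta\ge1$, call $\sigma$ **$\beta$-regular** if:

1. every class has size at least $2\alpha n$, and $|S|\le n/\lambda^3$;
2. every vertex has degree at most $\beta\lambda$ and has at most $\beta$ neighbors in $S$;
3. $\|W\|\le\delta\lambda$.

**Proposition 7.** There are constants $B$ and $\lambda_0$, depending only on $Q,\alpha,\beta$, with the following property. If $\sigma$ is $\beta$-regular and $\lambda\ge\lambda_0$, then every feasible $v$ satisfies
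$$\sum_{i<j\in K}\ell_{ij}\ge\frac\kappa2\lambda n\eta\tag{10}$$
and
$$L(\sigma)-L(v)\ge\frac\kappa4\lambda n\eta+\sum_{i\in S}\sum_{e\ne\sigma_i}(m_{ie}-B)z_{ie}.\tag{11}$$
In particular, if all margins exceed $B$, the SDP is exact at $\sigma$.

*Proof.* For large $\lambda$ we have $|K_c|\ge\alpha n\ge3$. For $i\in K$,
$$|\Delta_{id}|\le\delta\lambda+\beta+C\rho|S|\le2\delta\lambda.$$
By Lemma 6, Lemma 5(a) and (8), the left side of (10) is at least $(\kappa-C\delta)\lambda n\eta$. Choosing $\delta\le\kappa/(2C)$ proves (10).

Next fix $i\in S\cap V_c$. For $j\in K_d$, (3) and Lemma 5(b,c) give
$$\langle v_i,\Theta v_j\rangle=\langle v_i,\Theta\bar v_d\rangle+O(z_j+\eta+\|u_i\|\|u_j\|).$$
Also, $\sum_{j\in K_d}\langle v_i,\Psi v_j\rangle=|K_d|\langle v_i,\Psi\bar v_d\rangle$. Applying Lemma 5(c) to both expressions,
$$\sum_{j\in K}\ell_{ij}=\sum_{e\ne c}m^K_{ie}z_{ie}+O\Big(\beta\lambda\varepsilon_i+\sum_{j\in K}A_{ij}(z_j+\eta+\|u_i\|\|u_j\|)\Big).$$
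Here $m^K_{ie}$ is the sum defining $m_{ie}$, restricted to $j\in K$. It satisfies $|m^K_{ie}-m_{ie}|\le C\beta$.

Put $\zeta=\sum_{i\in S}z_i$. Summed over $i\in S$, the three error terms obey
$$\beta\lambda\sum_{i\in S}\varepsilon_i\le\zeta+2\beta^2\lambda^2|S|\eta\le\zeta+2\beta^2n\eta,$$
$$\sum_{i\in S,\,j\in K}A_{ij}(z_j+\eta)\le C\beta n\eta,$$
$$\sum_{i\in S,\,j\in K}A_{ij}\|u_i\|\|u_j\|\le\Big(\beta\lambda\sum_{i\in S}\|u_i\|^2\Big)^{1/2}\Big(\beta\sum_{j\in K}\|u_j\|^2\Big)^{1/2}\le C\beta\sqrt{\lambda n\eta\,(\zeta+n\eta)}.$$
For $i,j\in S$, Lemma 5(d) gives $|\ell_{ij}|\le C(A_{ij}+\rho)(z_i+z_j+\eta)$. These terms sum to at most $C\beta(\zeta+n\eta)$.

By the AM–GM inequality, all the errors together are at most
$$\frac\kappa8\lambda n\eta+C\beta^2(\zeta+n\eta).$$
Combining this with (10) proves (11), with $B=C\beta^2$ and $\lambda_0$ large.

If all margins exceed $B$, then (11) shows that $\sigma$ is optimal and that every optimum has $\eta=\zeta=0$. Lemma 5(a,d) gives $Z=Z^\sigma$. ∎

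## 6. Proof of Theorem 1

From now on $\lambda=\log n$ and $\alpha=\min_c\pi_c/4$. Constants may depend on $Q$ and $\pi$.

**Lemma 8.** There are constants $\beta,\gamma>0$ such that whp in the SBM:

- $\sigma$ is $\beta$-regular and $\|W\|=O(\sqrt{\log n})$;
- $|S|\le n^{1-\gamma/2}$;
- $S$ induces a forest whose components have at most $\beta$ vertices.

*Proof.* A graph with independent edges of probability $O((\log n)/n)$ satisfies $\|A-\mathbb EA\|=O(\sqrt{\log n})$ whp [14, Theorem 5.2]. The degree bound follows from a Chernoff bound.

Let $U$ be a vertex set of bounded size, and let $n$ be large. If $i\in U\cap S$, then $|\sum_{j\in V_d\setminus U}W_{ij}|>\delta\lambda/2$ for some $d$. These latter events are independent across $i\in U$, and independent of the edges inside $U$. By Bernstein's inequality each has probability at most $n^{-\gamma}$, where $\gamma>0$ does not depend on $|U|$. Taking $|U|=1$ and using Markov's inequality gives the bound on $|S|$.

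Fix an integer $s>1/\gamma$. The expected number of subtrees with $s+1$ vertices, at least $s$ of them in $S$, is $O(n^{s+1}\rho^sn^{-\gamma s})=o(1)$. So whp no vertex has $s$ neighbors in $S$, and every component of $S$ has at most $s$ vertices. For each $l\le s$, the expected number of $l$-cycles inside $S$ is $O(\lambda^ln^{-\gamma l})=o(1)$. ∎

**Lemma 9.** For each fixed $B'$, $\ \Pr(m_{ie}\le B')=O(n^{-D}/\sqrt{\log n})$.

*Proof.* Let $c=\sigma_i$ and $m=m_{ie}$. Let $t\in(0,1)$ attain the supremum in the definition of $D$ for the pair $(c,e)$. Put $p_j=\rho Q_{c\sigma_j}$ and $q_j=\rho Q_{e\sigma_j}$. Since $m$ is a log-likelihood ratio,
$$\begin{aligned}\mathbb E\exp(-tm)&=\prod_{j\ne i}\left[p_j^{1-t}q_j^t+(1-p_j)^{1-t}(1-q_j)^t\right]\\&\le\exp\Big(-\sum_{j\ne i}\big[(1-t)p_j+tq_j-p_j^{1-t}q_j^t\big]\Big)=O(n^{-D}).\end{aligned}$$
Let $\tilde{\mathbb E}$ denote expectation under the law tilted by $\exp(-tm)$. Then
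$$\Pr(m\le B')=\mathbb E\exp(-tm)\cdot\tilde{\mathbb E}\big[\exp(tm)\mathbf 1[m\le B']\big].$$
Under the tilted law, the $A_{ij}$ are independent Bernoulli variables with means of order $\rho$.

Choose $d$ with $Q_{cd}\ne Q_{ed}$, and condition on the $A_{ij}$ with $j\notin V_d$. Then $m$ is an affine function, with slope bounded away from zero, of a binomial variable with variance of order $\log n$. Every atom of this variable has mass $O(1/\sqrt{\log n})$. Summing a geometric series bounds the tilted expectation by $O(1/\sqrt{\log n})$. ∎

*Proof of Theorem 1.* Let $n_{\rm low}$ count the vertices that have a margin at most $B+1$. By Lemma 9 and Markov's inequality, whp
$$n_{\rm low}\le n^{1-D}(\log n)^{-1/4}.$$
If $D\ge1$, this means $n_{\rm low}=0$. Lemma 8 and Proposition 7 then give exactness.

For general $D$, let $v$ be optimal, so that the left side of (11) is at most zero. The degree bound gives $|m_{ie}|\le C\lambda$, and $z_{ie}\le1$. Hence
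$$\frac\kappa4\lambda n\eta+\sum_{i\in S}z_i\le C\lambda n_{\rm low}.$$
By Lemma 5(a,d),
$$\sum_{i,j}|Z_{ij}-Z^\sigma_{ij}|\le Cn\sum_i(z_i+\eta)\le Cn\lambda n_{\rm low}\le n^{2-D}\log n$$
for large $n$. ∎

**Zero entries.** Exactness for $D>1$ extends to matrices $Q$ with zero entries. Where $Q_{ab}=0$, set $\Theta_{ab}=-R$ and $\Psi_{ab}=0$ for a large constant $R$. The proof of Theorem 2 uses only that $\Theta$ and $\Psi/\rho$ are bounded and adapted and satisfy (7). All of this remains true.

A direct computation gives $\log\mathbb E\exp(-tm_{ie})\le-\lambda D_R+o(1)$. Here $D_R$ is the sum in the definition of $D$, with each vanishing factor $Q_{ed}^t$ replaced by $\exp(-Rt)$. For suitable $t$ and large $R$ we have $D_R>1$. So whp all margins exceed a positive multiple of $\log n$, and Theorem 2 applies.

## 7. Proof of Theorem 3

We show that an optimum is integral on $K$. What remains is a problem on a forest, where pairwise marginals give an exact relaxation [18], perturbed by a weak interaction between all pairs of vertices.

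**Step 1: excluding near ties.** Put $g_n=\exp(-\sqrt{\log n})$. Call $Q$ *$n$-resonant* if there are integers $(N_{ab})_{a\le b}$ and $(M_a)$, not all zero and of absolute value at most $\lambda^2$, such that
$$\Big|\sum_{a\le b}N_{ab}\log Q_{ab}-\lambda\sum_{a,d}M_aQ_{ad}\pi_d\Big|\le2g_n.\tag{12}$$

Restrict $Q$ to a compact box of positive matrices. If some $N_{ab}\ne0$, the expression inside the absolute value has second derivative in $Q_{ab}$ bounded away from zero. Otherwise some $M_a\ne0$, and its first derivative in $Q_{aa}$ is bounded away from zero. In either case, by Fubini's theorem, (12) defines a set of measure $O(\sqrt{g_n})$. There are $(\log n)^{O(1)}$ choices of integers, so a random $Q$ is $n$-resonant with probability $o(1)$.

Almost surely the entries $Q_{ab}$, $a\le b$, are distinct. By dominated convergence, it suffices to fix such a $Q$ and prove the conclusion on the event of Lemma 8, for all large $n$ for which $Q$ is not $n$-resonant.

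We use only the constraints (1). Once that relaxation is shown to be tight, adding (2) leaves its value unchanged and can only shrink its set of optima. Let $v$ be an optimum.

**Step 2: $v$ agrees with $\sigma$ on $K$.** For $j\in K_c$, put $y_j=1-x_j(c)$. The value $Q_{cc}$ occurs only once in $Q$, so $y_j\le\eta_{jj'}$ for every other $j'\in K_c$. Therefore $\sum_{j\in K}y_j\le Cn\eta$.

Replace $v_{ja}$ by $\mathbf 1[a=\sigma_j]w$ for all $j\in K$. This preserves (1). By (10), the pairs inside $K$ gain at least $\kappa\lambda n\eta/2$. For $i\in S$ and $j\in K$, the distribution $X_{ij}$ moves by $2y_j$ in $\ell_1$ norm. These pairs therefore lose at most
$$C\sum_{j\in K}y_j\sum_{i\in S}(A_{ij}+\rho)\le C\beta n\eta.$$
Optimality forces $\eta=0$, and so $y_j=0$ for all $j\in K$.

**Step 3: the problem on the forest.** For a component $T$ of $S$ and $\tau\in[k]^T$, put
$$H_T(\tau)=\sum_{ij\in E(T)}\Theta_{\tau_i\tau_j}+\sum_{i\in T}\sum_{j\in K}(A_{ij}\Theta_{\tau_i\sigma_j}-\Psi_{\tau_i\sigma_j}).$$
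Root the tree $T$ at a vertex $o$. Sample $\tau_o$ from $x_o$, and sample each child $j$ from $X_{ij}$ conditioned on the label of its parent $i$. The resulting law $\mu_T$ has vertex marginals $x_i$ and edge marginals $X_{ij}$. Hence
$$L(v)=\text{const}+\sum_T\mathbb E_{\mu_T}H_T-J(v),\qquad J(v)=\sum_{i<j\in S}\langle v_i,\Psi v_j\rangle.\tag{13}$$

For two labelings of $T$,
$$H_T(\tau)-H_T(\tau')=\sum_{a\le b}N_{ab}\Theta_{ab}-\sum_{a,d}M_a|K_d|\Psi_{ad}.$$
Here $M_a$ is the difference in the number of vertices labeled $a$, and $N_{ab}$ is the difference in the number of edges of type $\{a,b\}$ that meet $T$. These integers have absolute value at most $\beta^2\lambda\le\lambda^2$. The right side differs from the expression in (12) by $n^{-\Omega(1)}=o(g_n)$.

So either all these integers vanish, or the two values of $H_T$ differ by at least $g_n$. In particular, *all maximizers of $H_T$ have the same label counts, and every other labeling loses at least $g_n$.*

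Let $\hat\tau$ agree with $\sigma$ on $K$ and with an arbitrary maximizer of $H_T$ on each $T$. Let $\hat v$ be the corresponding feasible point, with the same $w$. Let $p_T$ be the probability that a sample from $\mu_T$ is not a maximizer.

**Step 4: the interaction term.** For $f:[k]\to\mathbb R$, write $f[v_i]=\sum_af(a)v_{ia}$. We claim that for any functions $f_i$,
$$\Big\|\sum_{i\in T}f_i[v_i]\Big\|^2\le|T|\ \mathbb E_{\mu_T}\Big(\sum_{i\in T}f_i(\tau_i)\Big)^2.\tag{14}$$
Let $j^-$ denote the parent of $j$. Working up from the leaves, define
$$h_i=f_i+\sum_{j:\,j^-=i}\bar h_j,\qquad \bar h_j(a)=\mathbb E[h_j(\tau_j)\mid\tau_{j^-}=a],$$
with $\bar h_j(a)=0$ if the conditioning event has probability zero. Then
$$\sum_if_i(\tau_i)=h_o(\tau_o)+\sum_{j\ne o}\big(h_j(\tau_j)-\bar h_j(\tau_{j^-})\big).$$
The $|T|$ terms on the right are orthogonal in $L^2(\mu_T)$, by the Markov property. The same linear identity holds for the vectors:
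$$\sum_if_i[v_i]=h_o[v_o]+\sum_{j\ne o}\big(h_j[v_j]-\bar h_j[v_{j^-}]\big).$$
Each vector term involves one vertex or one edge, so its squared norm equals the second moment of the corresponding scalar term. Cauchy–Schwarz gives (14).

Let $r_T=\sum_{i\in T}(v_i-\hat v_i)$. For a label $a$, take $f_i(b)=\mathbf 1[b=a]-\mathbf 1[\hat\tau_i=a]$, so that $\sum_if_i[v_i]=r_{Ta}$. The sum $\sum_if_i(\tau_i)$ vanishes on all maximizers and has absolute value at most $\beta$. Its mean is $\langle r_{Ta},w\rangle$. Together with (14), this gives
$$|\langle r_{Ta},w\rangle|\le\beta p_T,\qquad\|r_{Ta}\|^2\le\beta^3p_T.$$

With $s=\sum_{i\in S}v_i$, we have
$$J(v)=\tfrac12\langle s,\Psi s\rangle-\tfrac12\sum_a\Psi_{aa}\langle s_a,w\rangle.$$
Now $s=\hat s+\sum_Tr_T$, where each $\hat s_a$ is a multiple of $w$ of norm at most $|S|$. Expanding, and using $\|\sum_Tr_T\|^2\le|S|\sum_T\|r_T\|^2$, gives
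$$|J(v)-J(\hat v)|\le C\rho|S|\sum_Tp_T.$$

**Step 5: conclusion.** By (13),
$$L(\hat\tau)-L(v)\ge(g_n-C\rho|S|)\sum_Tp_T.$$
The coefficient is positive, since $\rho|S|\le n^{-\gamma/2}\log n=o(g_n)$. Thus $\hat\tau$ is optimal for the SDP, and every $p_T$ is zero.

The vertices with fractional $x_i$ lie in $S$, so they induce a forest. Keep the integral labels. Label each fractional tree greedily from a root, maintaining $x_i(\tau_i)>0$ at vertices and $X_{ij}(\tau_i,\tau_j)>0$ on edges. The result has positive probability under each $\mu_T$, so it maximizes each $H_T$. It is therefore a valid choice of $\hat\tau$, and it maximizes the likelihood. ∎

## 8. Proof of Theorem 4

Form $W$, $S$ and the margins from the candidate labeling $\tau$, with $\beta$ as in Lemma 8. Reject unless regularity conditions 1 and 2 hold and all margins exceed $B$. These checks take $O(n+|E|)$ operations.

We test condition 3 by a version of the power iteration detector of [13]. Draw $g\sim N(0,I_n)$, put $l=\lceil\log_2(n/\nu)\rceil$, and accept if and only if
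$$\|W^lg\|\le\nu(\delta\lambda)^l.$$
The matrix $W$ is the sum of $A$, a block-constant matrix and a diagonal matrix. So each multiplication by $W$ costs $O(n+|E|)$ operations.

Suppose that the first checks pass but the SDP is not exact at $\tau$. By Proposition 7, $\|W\|>\delta\lambda$. Let $y$ be a unit eigenvector of $W$ for an eigenvalue of largest modulus. Acceptance requires $|\langle g,y\rangle|\le\nu$, which has probability at most $\nu$.

Now let $\tau=\sigma$ in the SBM with $D\ge1$. By Lemmas 8 and 9, whp the first checks pass and $\|W\|\le\delta\lambda/2$. Also $\|g\|\le n$ whp. In that event the test accepts. ∎

Running the algorithm of [2] and testing the $k!$ relabelings of its output gives a probably certifiably correct algorithm, with a randomized certificate as in [13]. It runs in time $n^{1+o(1)}$ and covers the whole region $D\ge1$. Replacing power iteration by an exact test of $-\delta\lambda I\preceq W\preceq\delta\lambda I$ makes the certificate error-free, at a cost of $O(n^3)$ operations.

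**Scope.** Throughout, $k$ is fixed and $Q$ is known. We do not claim robustness to monotone adversaries, which [16] rules out in general at the threshold. Our relaxation differs from the two-community program proposed in [9], which we do not analyze. We do not know whether the constraints (2) are ever necessary.
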